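# Integration in terms of arbitrary holonomic functions, and a Risch algorithm for polylogarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Liouville theorem for every family of holonomic special functions, allowing arbitrary composition and implicit definition, over any differential field of characteristic zero with algebraically closed constants. We give an exact criterion for an integral to be expressible by any such functions at all, and show that $\int x^x\,dx$ is not. We prove Baddoura's conjecture on polylogarithms of arbitrary order. Finally, we give an algorithm that decides whether a transcendental elementary function is integrable in terms of multiple polylogarithms and finds the least weight needed. In particular, integrability of these functions in terms of dilogarithms is decidable.

## 1. Introduction

### 1.1 Previous results

Liouville's theorem describes the shape of an elementary integral, and Risch [Ri] turned it into an algorithm. It has been extended to special functions one family at a time.

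- Singer, Saunders and Caviness [SSC] treated a class containing error functions and logarithmic integrals. Hebisch [H1] treated exponential integrals and incomplete gamma functions.
- Hebisch [H3] treated elliptic integrals, elliptic functions and Lambert's function. He, and Kumbhakar and Srinivasan [KuS], showed that certain Picard–Vessiot extensions do not help.
- Pila and Tsimerman [PT] treated abelian integrals and their inverses, for algebraic integrands. Jaoui and Kirby [JK] treated implicitly elementary functions.
- Baddoura [B1] proved a Liouville theorem for the dilogarithm in transcendental towers (see also [KaS]) and conjectured its extension to all orders, with a partial result in [B2]. Hebisch [H2] allowed algebraic extensions for the dilogarithm. For higher orders he proved the descent through an exponential, but not through a primitive.

The absence of a theorem for special functions in general is noted in [BEG]; see [Bl] for a recent account. Weinzierl [W, §5.5] asked for a Risch-type algorithm for multiple polylogarithms. I know of no earlier decision procedure for transcendental elementary integrands, even for the dilogarithm.

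### 1.2 Definitions

Let $C$ be algebraically closed of characteristic $0$. Every differential field below has derivation $D$ and constant field $C$. We write $\Omega_F=\Omega_{F/C}$.

A **system** is an affine $C$-variety $Y$ with an $r\times r$ matrix $A$ of regular 1-forms satisfying $dA=A\wedge A$. For $u\in Y(L)$, let $A_u$ be the pullback of $A$ to $\Omega_L$. A **value** of the system in $L$, with **argument** $u$, is a pair $(u,g)\in Y(L)\times GL_r(L)$ with $Dg=A_u(D)g$. Its **form** is
$$\omega=g^{-1}(dg-A_ug).$$

Every holonomic (D-finite) function of one or several variables is an entry of a solution of a system. The logarithm system has the values $\bigl(t,\left(\begin{smallmatrix}1&0\\ \ell&1\end{smallmatrix}\right)\bigr)$ with $D\ell=Dt/t$. The only possibly nonzero entry of the form is $d\ell-dt/t$.

Let $\mathcal S$ be a family of systems containing the logarithm system. A differential extension $L/K$, finitely generated as a field, is an **$\mathcal S$-extension** if there are finitely many values in $L$ of members of $\mathcal S$ such that the entries of their forms span $\Omega_{L/K}$.

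The following are $\mathcal S$-extensions:

- finite extensions, and adjunctions of a logarithm or an exponential;
- $K(g)$, for a value $(u,g)$ with $u\in Y(K)$;
- $K(z,g)$, where $u$ is rational in $z=(z_1,\dots,z_k)$ over $K$, and $z$ is a nonsingular solution of $k$ polynomial equations over $K$ in $z$ and $g$ (modulo $\omega$, differentiating the equations gives $dz=0$);
- towers of $\mathcal S$-extensions.

So the definition covers all finite formulas in the given functions, including inverse and implicit functions.

### 1.3 New results

**Theorem A (Liouville principle).** *Let $f\in K$ have a primitive in an $\mathcal S$-extension $L$. Then there are a finite extension $K'/K$ and values $(u_i,g_i)$ of members of $\mathcal S$, with all arguments $u_i$ rational over $K'$, such that*
$$f=DQ_0+\sum_j c_j\frac{DQ_j}{Q_j},\qquad c_j\in C,$$
*where the $Q_j$ are polynomials over $K'$ in the entries of the $g_i^{\pm1}$. If the systems are strictly lower triangular, the sum can be omitted. If $L/K$ is purely transcendental, one can take $K'=K$.*

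Thus nesting and inversion are never needed, apart from outer logarithms.

For an extension $L/K$, let $\mathfrak t(L/K)$ be the Lie algebra of $K$-derivations of $L$ that commute with $D$. Let $\mathcal A$ be the family of all systems, and let $Dx=1$.

**Theorem B (all holonomic functions at once).** *Let $K$ be an $\mathcal A$-extension of $C(x)$, for instance an elementary field. An element $f\in K$ has a primitive in an $\mathcal A$-extension of $K$ if and only if its class in $K/DK$ lies in a finite-dimensional $\mathfrak t(K/C(x))$-submodule.*

**Corollary.** *Neither $\int x^x\,dx$ nor $\int\frac{\tan x}{x}\,dx$ lies in an $\mathcal A$-extension of $\mathbb C(x)$.*

This excludes every finite formula built from algebraic, elementary, hypergeometric, Meijer, Appell and Heun functions with constant parameters, polylogarithms, abelian integrals, and their inverses.

**Theorem C (Baddoura's conjecture).** *Let $\mathcal S$ consist of the systems of $\log$ and of all $\mathrm{Li}_m$. An element $f$ of a differential field $K$ has a primitive in an $\mathcal S$-extension $L$ if and only if*
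$$f=DE+\sum_i c_i(\log h_i)^{k_i}\frac{Dh_i}{1-h_i}.$$
*Here $K'/K$ is finite, $h_i\in K'\setminus\{0,1\}$, $c_i\in C$, $k_i\ge1$, and $E$ is a polynomial over $K'$ in logarithms of elements of $K'$. If $L/K$ is purely transcendental, one can take $K'=K$.*

We have used the normal form of [H2]. The last sentence covers Baddoura's transcendental towers.

For the remaining results let $C=\mathbb C$, and let $K=K_n=\mathbb C(x,\theta_1,\dots,\theta_n)$ be a **transcendental elementary field** of meromorphic functions on a disc. This means that $\theta_a$ is transcendental over $K_{a-1}$ and $D\ell_a=Dt_a/t_a$, where one of $t_a,\ell_a$ is $\theta_a$ and the other lies in $K_{a-1}$.

Let $\mathcal L_w$ be the family of systems $A=\sum N_j\,d\log a_j$, with units $a_j$ and constant matrices $N_j$, such that every product of $w+1$ of the $N_j$ vanishes. Multiple polylogarithms of weight $k$ are the iterated integrals
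$$I(a_1,\dots,a_k)=\int_{0<s_1<\dots<s_k<1}\ \prod_{i}\frac{ds_i}{s_i-a_i}.$$
By Goncharov's differential formula [G], those of weight at most $w$ are entries of solutions of systems in $\mathcal L_w$. This includes the cases where arguments coincide.

**Theorem D.** *For $f$ in a transcendental elementary field $K$ and $w\ge1$, the following are equivalent.*

1. *$f$ has a primitive in an $\mathcal L_w$-extension of $K$.*
2. *There are $v\in K$, $q_i\in K^*$ and $P_i\in\mathbb C[\lambda_1,\dots,\lambda_n]$ of degree less than $w$ with*
$$f=Dv+\sum_iP_i(\ell_1,\dots,\ell_n)\frac{Dq_i}{q_i},\qquad \sum_{i,a}\frac{\partial P_i}{\partial\lambda_a}\,\frac{dt_a}{t_a}\wedge\frac{dq_i}{q_i}=0\ \text{ in }\ \mathbb C[\lambda]\otimes\Omega^2_K .$$
3. *On a smaller disc, $\int f$ is an element of $K$ plus a $\mathbb C$-linear combination of multiple polylogarithms of weight at most $w$, with arguments algebraic over $K$.*

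**Theorem E (decision procedure).** *Suppose $f$ and the $t_a,\ell_a$ are given as rational functions with coefficients in an explicitly given finitely generated field. There is an algorithm that decides whether the conditions of Theorem D hold for some $w$. If they do, it computes the least such $w$ and the data in (2).*

For $w\le3$, multiple polylogarithms of weight at most $w$ are locally polynomials in $\log$ and $\mathrm{Li}_k$, $k\le w$, of rational functions of their arguments (Kummer; see [FTW]). So Theorem E decides integrability in terms of elementary functions and $\mathrm{Li}_2$, and also in terms of elementary functions, $\mathrm{Li}_2$ and $\mathrm{Li}_3$.

### 1.4 Method

The starting point is the argument of [H1]. It controls the new transcendentals through Rosenlicht's forms $d\ell-dt/t$, keeps the part of the integral that does not depend on them, and takes traces. We replace these forms by the matrix forms $\omega$. This lets us remove the whole tower by a single specialization, without knowing any functional equation of the special functions.

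Derivations commuting with $D$ go back to Liouville and Ritt; see [Kh, H3]. Attaching a Lie algebra to a connection form is the idea of the Ax–Schanuel proof in [BCFN].

## 2. Standard facts

**(F1)** (Ostrowski.) If primitives of elements of $F$ are algebraically dependent over $F$, then a nontrivial $C$-linear combination of them lies in $F$.

**(F2)** (Kolchin; see [PS, Prop. 1.31] and its proof.) Let $H$ be a connected linear algebraic group over $C$, and let $b\in\operatorname{Lie}H\otimes F$. Then $D\gamma=b\gamma$ has a solution $\gamma\in H(M)$ in a Picard–Vessiot extension $M$ of $F$.

Consequently, if $(u,g)$ is a value in $L$ and $A_u(D)\in\operatorname{Lie}H\otimes L$, we can arrange $g\in H(L)$ by multiplying $g$ on the right by a constant matrix. This only conjugates $\omega$.

**(F3)** ([Ro, Prop. 4].) Let $V_F\subset\Omega_F$ be the $C$-span of the forms $d\log a$, $a\in F^*$. No nonzero element of $V_F$ equals $dv$ with $v\in F$.

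**(F4)** ([Br, §5.1].) Let $\theta$ be a transcendental logarithm or exponential over $F$. An irreducible $q\in F[\theta]$ does not divide $Dq$, unless $\theta$ is an exponential and $q\in F\theta$. If $\theta$ is a logarithm, $v\in F[\theta]$ and $\deg Dv\le m$ with $m\ge0$, then
$$v=c\theta^{m+1}+a\theta^m+\text{lower terms},\qquad c\in C,\ a\in F.$$
The coefficient of $\theta^m$ in $Dv$ is then $(m+1)cD\theta+Da$.

**(F5)** ([Ri, Main Theorem (b)]; see also [CDG].) Given $f_1,\dots,f_s$ in a transcendental elementary field $F$, one can compute a basis of the finite-dimensional space $\{(c,v)\in C^s\times F:\sum c_if_i=Dv\}$.

## 3. The Liouville principle

Let $L/K$ be an $\mathcal S$-extension. Taking a direct sum of systems, we work with one block-diagonal value $(u,g)$. Its form defines an injective $L$-linear map $\omega:\operatorname{Der}_KL\to\mathfrak{gl}_r(L)$, and $\omega(D)=0$.

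Expanding with $dA=A\wedge A$ gives $d\omega+\omega\wedge\omega=0$. That is, for $C$-derivations $\xi,\eta$ of $L$,
$$\xi\,\omega(\eta)-\eta\,\omega(\xi)-\omega([\xi,\eta])+[\omega(\xi),\omega(\eta)]=0.\tag{1}$$

**Lemma 1.** *We have $\operatorname{Der}_KL=L\otimes_C\mathfrak t(L/K)$. The map $\omega$ is a Lie algebra isomorphism from $\mathfrak t(L/K)$ onto a subalgebra $\mathfrak h\subset\mathfrak{gl}_r(C)$.*

*Proof.* If $\xi\in\operatorname{Der}_KL$, then $[D,\xi]\in\operatorname{Der}_KL$, and (1) gives $D\omega(\xi)=\omega([D,\xi])$. So the image of $\omega$ is a $D$-stable subspace of $L^{r^2}$. Its reduced echelon basis is constant, because the derivative of a basis vector lies in the subspace and vanishes in every pivot position.

By injectivity, $\omega(\xi)$ is constant exactly when $[D,\xi]=0$. This proves the first claim. For two such derivations, (1) reads $\omega([\xi,\eta])=[\omega(\xi),\omega(\eta)]$. ∎

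Now let $y\in L$ and $Dy=f\in K$. For $\xi\in\mathfrak t(L/K)$ we have $D\xi y=\xi f=0$. Hence
$$\chi(\omega(\xi))=\xi y$$
defines a linear map $\chi:\mathfrak h\to C$. Since derivations kill constants, $\chi$ vanishes on $[\mathfrak h,\mathfrak h]$. We extend $\chi$ linearly under extension of scalars.

**Lemma 2 (specialization).** *There is a $K$-homomorphism $p$, from a subring of $L$ to a finite extension $K'$ of $K$, such that $u_0=p(u)$, $g_0=p(g)$ and $y_0=p(y)$ satisfy*
$$b:=g_0^{-1}A_{u_0}(D)g_0-g_0^{-1}Dg_0\in\mathfrak h\otimes K',\qquad f=Dy_0+\chi(b).\tag{2}$$
*We may require $p$ to be defined on any given finite subset of $L$, and to preserve finitely many given identities in $\Omega_L$. If $L/K$ is purely transcendental, we may take $K'=K$.*

*Proof.* Let $\xi_1,\dots,\xi_d$ be a basis of $\mathfrak t(L/K)$. Choose a finitely generated $K$-algebra $\mathcal O$ with fraction field $L$, containing $y$, the coordinates of $u$ and $g^{\pm1}$, and the given elements. After inverting one element we may assume that:

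- $\mathcal O$ is stable under $D$ and the $\xi_i$;
- $\Omega_{\mathcal O/K}$ is free, and the $\xi_i$ are a basis of its dual;
- the given identities hold in $\Omega_{\mathcal O/C}$.

The Nullstellensatz gives a $K$-homomorphism $p:\mathcal O\to K'$. If $L=K(z_1,\dots,z_d)$ is purely transcendental, we instead evaluate at a point of $K^d$ that avoids the denominators of the generators of $\mathcal O$.

The map $p\circ D-D\circ p:\mathcal O\to K'$ is a derivation along $p$, and it vanishes on $K$. So it equals $\sum b_i\,p\circ\xi_i$ for some $b_i\in K'$. For a form $\varpi=\sum a\,dz$ over $\mathcal O$, put $p\varpi=\sum p(a)\,dp(z)$. Then
$$p(\varpi(D))-(p\varpi)(D)=\sum_i b_i\,p(\varpi(\xi_i)).$$
Taking $\varpi=\omega$ gives $b=\sum b_i\omega(\xi_i)$. Taking $\varpi=dy$ gives $f-Dy_0=\sum b_i\,\xi_iy=\chi(b)$. ∎

**Proof of Theorem A.** Let $H\subset GL_r$ be the smallest algebraic group whose Lie algebra contains $\mathfrak h$. It is connected and block diagonal. By Chevalley's theorem [Bo, §7], the Lie algebra of $[H,H]$ is $[\mathfrak h,\mathfrak h]$.

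Any linear extension of $\chi$ to $\operatorname{Lie}H$ therefore factors through the Lie algebra of $H/[H,H]$, which is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. So
$$\chi=d\psi_0+\sum_{j\ge1} c_j\,d\psi_j$$
for homomorphisms $\psi_0:H\to\mathbb G_a$ and $\psi_j:H\to\mathbb G_m$.

By (F2), choose a point $\gamma$ of $H$ with $D\gamma=b\gamma$. Then $D\psi_0(\gamma)=d\psi_0(b)$ and $D\psi_j(\gamma)/\psi_j(\gamma)=d\psi_j(b)$. By (2), the matrix $\tilde g=g_0\gamma$ satisfies $D\tilde g=A_{u_0}(D)\tilde g$. Its blocks are thus values with arguments rational over $K'$. The required formula follows from (2) with
$$Q_0=y_0+\psi_0(g_0^{-1}\tilde g),\qquad Q_j=\psi_j(g_0^{-1}\tilde g).$$

If $A$ is strictly lower triangular, take $g$ unitriangular by (F2). Then $\mathfrak h$ is strictly lower triangular and $H$ is unipotent, so no $\psi_j$ with $j\ge1$ is needed. ∎

## 4. Proof of Theorem B and its corollary

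Let $\xi_1,\dots,\xi_n$ be a basis of $\mathfrak t=\mathfrak t(K/C(x))$.

**Necessity.** Let $L$ be an $\mathcal A$-extension of $K$ containing a primitive of $f$. Lemma 1 applies to each of $L/K$, $K/C(x)$ and $L/C(x)$.

If $\xi\in\mathfrak t(L/C(x))$, then $\xi|_K=\sum c_a\xi_a$ with $c_a\in L$. Commutation with $D$ forces $Dc_a=0$. So restriction maps $\mathfrak t(L/C(x))$ to $\mathfrak t$. This map is onto, because derivations of $K$ extend to $L$ and $\mathfrak t(L/C(x))$ spans $\operatorname{Der}_{C(x)}L$.

The space $U=\{z\in L:Dz\in K\}$ is stable under $\mathfrak t(L/C(x))$. Hence $DU/DK$ is a $\mathfrak t$-module containing the class of $f$.

Each $z\in U$ defines a $C$-valued functional $\eta\mapsto\eta z$ on $\mathfrak t(L/K)$. If this functional is zero, then $z$ is algebraic over $K$ by Lemma 1, and taking the trace gives $Dz\in DK$. Therefore $\dim DU/DK\le\operatorname{trdeg}L/K$.

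**Sufficiency.** Let $f_1,\dots,f_s$ represent a basis of the submodule, so that
$$\xi_af_i=\sum_jc_{aij}f_j+Dv_{ai},\qquad c_{aij}\in C,\ v_{ai}\in K.$$
Adjoin primitives $y_i$ of the $f_i$. By (F1) they are algebraically independent over $K$. The field $L=K(y_1,\dots,y_s)$ contains a primitive of $f$. We show that it is an $\mathcal A$-extension.

Extend $\xi_a$ to $L$ by $\xi_ay_i=\sum_jc_{aij}y_j+v_{ai}$. These derivations and the $\eta_i=\partial/\partial y_i$ commute with $D$ and form an $L$-basis of $\operatorname{Der}_{C(x)}L$. So they form a $C$-basis of $\mathfrak g=\mathfrak t(L/C(x))$, and the $\eta_i$ span an abelian ideal. By Ado's theorem [Bk, I.7.3], $\mathfrak g$ has a faithful finite-dimensional representation $\rho$ in which this ideal acts nilpotently.

Let $dx,\vartheta_1,\dots,\vartheta_n\in\Omega_K$ be dual to $D,\xi_1,\dots,\xi_n$, and put
$$A=-\sum_a\rho(\xi_a)\vartheta_a-\sum_i\rho(\eta_i)\Bigl(dy_i-f_i\,dx-\sum_a(\xi_ay_i)\vartheta_a\Bigr).$$
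Then $A(D)=0$, and $A(\xi)=-\rho(\xi)$ for $\xi\in\mathfrak g$. Evaluating on pairs of these derivations gives $dA=A\wedge A$.

The coefficients of $A$ are polynomial in the $y_i$, so we may restrict to $y=0$. This gives a system $A^0$ on an affine variety with function field $K$, and $A^0(D)=\sum f_i\rho(\eta_i)$. The matrix $g=\exp\sum y_i\rho(\eta_i)$ is a value of this system at the generic point. The $y_i$ are linear functions of $\log g$, which is a polynomial in $g$. So $L=K(g)$ is an $\mathcal A$-extension. ∎

**Proof of the corollary.** In each case, a differential extension of $\mathbb C(x)$ containing the integral contains the field $K$ below.

Take $K=\mathbb C(x,\ell,\theta)$ with $\ell=\log x$ and $\theta=e^{x\ell}$. The derivation $\xi=\partial_\ell+x\theta\,\partial_\theta$ commutes with $D$, as one checks on the generators, and $\xi^k\theta=x^k\theta$. By Theorem B it suffices to show that $P(x)\theta\notin DK$ for every nonzero $P\in\mathbb C[x]$.

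Suppose $P\theta=Dv$. Let $a\in\mathbb C(x,\ell)$ be the coefficient of $\theta$ in the Laurent expansion of $v$ at $\theta=0$. Then
$$Da+(\ell+1)a=P.$$
By (F4), a finite pole of $a$ as a function of $\ell$ would give $Da$ a pole of higher order. So $a$ is a nonzero polynomial in $\ell$. The left side then has positive degree in $\ell$, a contradiction.

For $f=(\tan x)/x$, take $K=\mathbb C(x,\theta)$ with $\theta=e^{2ix}$, and $\xi=2i\theta\,\partial_\theta=D-\partial_x$. Modulo $DK$ we have $\xi^kf\equiv k!\,x^{-k-1}\tan x$. A nontrivial linear combination of these functions has nonzero residue at almost every pole of $\tan x$, so it is not in $DK$. ∎

## 5. Proof of Theorem C

The system of $\mathrm{Li}_m$ has indices $0,\dots,m$. Its nonzero entries are $A_{10}=dz/(1-z)$ and $A_{k,k-1}=dz/z$ for $k\ge2$. The entries of a value at $h$ are $C$-linear combinations of the $\mathrm{Li}_k(h)$ and powers of $\log h$. Put
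$$J_k(h)=\sum_{j=0}^k(-1)^j\frac{k!}{(k-j)!}(\log h)^{k-j}\,\mathrm{Li}_{j+1}(h).$$
The derivative telescopes to $DJ_k(h)=(\log h)^kDh/(1-h)$. This proves sufficiency.

Conversely, the systems are strictly lower triangular. By Theorem A, $f$ has a primitive $y$ in a field generated over $K'$ by logarithms and polylogarithms of elements of $K'$, with $K'=K$ in the purely transcendental case.

Let $\mathcal O$ be the $K'$-algebra generated by these logarithms, including $\log h$ and $\mathrm{Li}_1(h)$ for each polylogarithm argument $h$. Let $F$ be its fraction field. Then $y$ lies in the field generated over $F$ by finitely many $J_k(h)$. Both $y$ and the $J_k(h)$ are primitives over $F$. By (F1),
$$y=E+\sum c_iJ_{k_i}(h_i),\qquad E\in F,\quad DE\in\mathcal O.$$

It remains to show that $E\in\mathcal O$. By (F1), $\mathcal O$ is a polynomial ring over $K'$ in some of the logarithms. Suppose an irreducible $q$ divides the denominator of $E$. Since $DE\in\mathcal O$, we get $q\mid Dq$. Normalize $q$ to have leading coefficient $1$ in a degree-compatible monomial order. Every monomial of $Dq$ is then smaller than the leading monomial of $q$. Hence $Dq=0$ and $q\in C$, a contradiction. ∎

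A transcendental polylogarithmic tower in Baddoura's sense becomes an $\mathcal S$-extension once any missing logarithms and lower polylogarithms are adjoined. These are primitives, so the extension stays purely transcendental.

## 6. Proof of Theorem D

From now on $K$ is transcendental elementary. Put
$$\tau_a=dt_a/t_a,\qquad\omega_a=d\ell_a-\tau_a.$$
By triangularity, $dx,\omega_1,\dots,\omega_n$ is a basis of $\Omega_K$, and $\omega_a(D)=0$. The $\tau_a$ are $\mathbb C$-linearly independent. Indeed, $\sum m_a\tau_a=0$ makes $\sum m_a\ell_a$ constant, so $\sum m_a\omega_a=0$.

Let $R=\mathbb C[\lambda_1,\dots,\lambda_n]$, $\partial_a=\partial/\partial\lambda_a$ and $V=V_K$. On $R\otimes_{\mathbb C}\Omega_K^\bullet$ define
$$\delta=\sum_a\tau_a\wedge\partial_a .$$
This is an antiderivation with $\delta^2=0$. Put
$$Z=\{\alpha\in R\otimes V:\delta\alpha=0\}\supset\delta R.$$
Both $Z$ and $\delta R$ are graded by degree in $\lambda$.

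Write $\alpha(\ell)\in\Omega_K$ for the result of substituting $\lambda=\ell$, and put $\operatorname{ev}\alpha=\alpha(\ell)(D)$. Note that $\operatorname{ev}\delta Q=D(Q(\ell))$. Condition (2) of the theorem says that $f\in DK+\operatorname{ev}\alpha$ for some $\alpha\in Z$ of degree less than $w$.

### (1) implies (2)

Let $y\in L$ be a primitive of $f$. Let $(u,g)$ be the direct sum of the values defining $L/K$ and the $n$ logarithm values given by the $(t_a,\ell_a)$. The entries of its form $\omega$ span $\Omega_{L/\mathbb C(x)}$.

Write $A_u=\sum N_j\,d\log a_j$, where $a_j\in L^*$ and the $d\log a_j$ are $\mathbb C$-linearly independent. Let $\mathfrak g$ be the Lie algebra generated by the $N_j$. It consists of nilpotent matrices, and its brackets of length $w+1$ vanish. By (F2) we may assume $g\in\exp(\mathfrak g\otimes L)$. Then $\omega$ is $\mathfrak g$-valued.

Let $\mu_a$ be the character of $\mathfrak g$ given by the lower left entry of the $a$-th added block. Then $\mu_a(A_u)=\tau_a$ and $\mu_a(\omega)=\omega_a$. The $\mu_a$ are linearly independent because the $\tau_a$ are. Choose $e_a\in\mathfrak g$ dual to them. After multiplying $g$ on the right by a constant $\exp\sum c_ae_a$, we have $\mu_a(\log g)=\ell_a$.

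*Step 1: the Lie algebra.* We claim that $\omega$ maps $\mathfrak t(L/\mathbb C(x))$ onto $\mathfrak g$. Otherwise the image is a proper subalgebra of a nilpotent Lie algebra, so a nonzero character $\mu$ of $\mathfrak g$ kills it. The form
$$\mu(\omega)=d\mu(\log g)-\sum\mu(N_j)\,d\log a_j$$
then vanishes on $D$ and, by Lemma 1, on $\operatorname{Der}_{\mathbb C(x)}L$. So it is zero. By (F3), all $\mu(N_j)=0$. Hence $\mu=0$, a contradiction.

A $\mathbb C(x)$-derivation vanishes on $K$ exactly when all $\omega_a$ vanish on it. So the algebra attached to $L/K$ by Lemma 1 is $\mathfrak h=\bigcap_a\ker\mu_a$.

*Step 2: the closed form.* Apply Lemma 2 to $L/K$, with $p$ defined on the $a_j^{\pm1}$ and preserving the expression for $A_u$. Then $A_0:=A_{u_0}$ lies in $\mathfrak g\otimes V_{K'}$. It satisfies $A_0\wedge A_0=dA_0=0$ and $\mu_a(A_0)=\tau_a$.

Extend $\delta$ and $\operatorname{ev}$ to forms over $K'$. Put $\Lambda=\sum\lambda_ae_a$, $T=\exp\Lambda$, and
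$$B=T^{-1}A_0T-T^{-1}\delta T=\sum_{k=0}^{w-1}(-\operatorname{ad}\Lambda)^k\Bigl(\frac{A_0}{k!}-\frac{\delta\Lambda}{(k+1)!}\Bigr).$$
Since $\mu_a(B)=\tau_a-\tau_a=0$, we have $B\in\mathfrak h\otimes R\otimes V_{K'}$.

From $\delta A_0=0$ and $A_0\wedge A_0=0$ we get $\delta B=B\wedge B$. The right side has coefficients in $[\mathfrak h,\mathfrak h]$. Hence $\alpha'=\chi(B)$ satisfies $\delta\alpha'=0$, and it has degree less than $w$.

*Step 3: comparison with $f$.* The maps $\mu_a\circ\log$ are group homomorphisms, and $\mu_a(\log g_0)=\ell_a$. So $g_0=T(\ell)\gamma_0$ with $\gamma_0\in\exp(\mathfrak h\otimes K')$. The element $b$ of Lemma 2 is therefore
$$b=\gamma_0^{-1}(\operatorname{ev}B)\gamma_0-\gamma_0^{-1}D\gamma_0 .$$
Applying the character $\chi$ gives
$$f=D\bigl(y_0-\chi(\log\gamma_0)\bigr)+\operatorname{ev}\alpha' .$$

Finally apply $[K':K]^{-1}\operatorname{Tr}_{K'/K}$. The trace commutes with $D$, $\delta$ and $\operatorname{ev}$, and sends $d\log a$ to $d\log\operatorname{Norm}(a)$. This gives condition (2).

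### (2) implies (3), and (3) implies (1)

We use the familiar device of integrating along straight lines. We may assume that the $q_i$ are polynomials on $\mathbb C^{n+1}$. Let $z(x)=(x,\theta_1(x),\dots,\theta_n(x))$. Choose $x_0$ so that all the data are holomorphic there, and so that the $q_i$ and the numerators and denominators of the $t_a$ do not vanish at $z_0=z(x_0)$.

On a small ball about $z_0$, let $\Lambda_a$ be the primitive of $\tau_a$ with $\Lambda_a(z_0)=\ell_a(x_0)$. Then $\Lambda_a(z(x))=\ell_a(x)$. The holomorphic form $\alpha(\Lambda_1,\dots,\Lambda_n)$ is closed because $\delta\alpha=0$. Let $\Phi(z)$ be its integral along the segment from $z_0$ to $z$. Then $D\,\Phi(z(x))=\operatorname{ev}\alpha$.

On the segment $z_0+s(z(x)-z_0)$, each $d\log q_i$ and each $\tau_a$ becomes an integer combination of forms $ds/(s-c)$, with $c$ algebraic over $K$. By the shuffle product formula, $\Phi(z(x))$ is a $\mathbb C$-linear combination of integrals $I(c_1,\dots,c_k)$ with $k\le w$. The $c_i$ are single-valued on a smaller disc. This proves (3).

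To deduce (1) from (3), adjoin the algebraic arguments and then fundamental matrices of the corresponding systems. ∎

## 7. The algorithm

We must find the $q_i$ and bound the degrees of the $P_i$. The difficulty is that $\ell_1,\dots,\ell_n$ can be algebraically dependent, as for $e^x$ and $e^{x^2}$. So $P_i$ cannot simply be read off from $P_i(\ell)$.

### 7.1 Uniqueness

**Lemma 3.** *If $\alpha\in Z$ and $\operatorname{ev}\alpha\in DK$, then $\alpha\in\delta R$.*

*Proof.* We use induction on the degree, starting from $\alpha=0$. Let $\operatorname{ev}\alpha=Dv$. Then
$$\alpha(\ell)-dv=\sum z_a\omega_a,\qquad z_a\in K.$$
Since $\delta\alpha=0$, we have $d(\alpha(\ell))=\sum\omega_a\wedge(\partial_a\alpha)(\ell)$. The $\omega_a$ are closed, so
$$\sum_a\omega_a\wedge\bigl((\partial_a\alpha)(\ell)+dz_a\bigr)=0.\tag{3}$$

Contracting with $D$ gives $\operatorname{ev}\partial_a\alpha=-Dz_a$. As $\partial_a\alpha\in Z$, induction gives $\partial_a\alpha=\delta Q_a$. Adjust the constant term of $Q_a$ so that $z_a=-Q_a(\ell)$. The bracket in (3) is then $-\sum_b(\partial_bQ_a)(\ell)\,\omega_b$. Hence $\partial_bQ_a-\partial_aQ_b$ vanishes at $\lambda=\ell$.

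This polynomial is also killed by $\delta$, because $\partial_b\partial_a\alpha=\partial_a\partial_b\alpha$. So it is constant, and therefore zero. Thus $Q_a=\partial_aQ$ for some $Q\in R$, and $\alpha-\delta Q$ is independent of $\lambda$. It is an element of $V$, equal to
$$\alpha(\ell)-(\delta Q)(\ell)=dv-\sum Q_a(\ell)(\omega_a+\tau_a)=d\bigl(v-Q(\ell)\bigr).$$
By (F3) it is zero. ∎

### 7.2 Residues

The forms $d\log q$, for $q$ irreducible in $\mathbb C[x,\theta_1,\dots,\theta_n]$ and taken up to scalars, are a basis of $V$. Write $\alpha=\sum_qP_q\,d\log q$.

Call $q$ **bad** if it divides the numerator or denominator of some $t_a$, or the denominator of some $\ell_a$. There are finitely many bad $q$. Call the others **good**.

Let $q$ be good, with local ring $\mathcal O_q$ and residue field $\kappa(q)$. A bar denotes restriction to $\kappa(q)$. The forms $dx,\omega_a$ are a basis of $\Omega_{\mathcal O_q/\mathbb C}$, so $D$ preserves $\mathcal O_q$. By (F4), applied to the last variable occurring in $q$, the element $Dq$ is a unit of $\mathcal O_q$. (For $q=x-c$ this is obvious.) This has two consequences.

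First, the coefficient of $dx$ in $dq$ is a unit. So $\bar\omega_1,\dots,\bar\omega_n$ are linearly independent over $\kappa(q)$.

Second, $D$ raises the order of a pole at $q$ by exactly one. Hermite reduction therefore replaces any $\varphi\in K$, modulo $DK$, by an element $\varphi_1$ with at most a simple pole at $q$. The formula
$$\operatorname{res}_q\varphi=\overline{q\varphi_1/Dq}$$
gives a well-defined, computable, $\mathbb C$-linear map $K/DK\to\kappa(q)$. It satisfies $\operatorname{res}_q\operatorname{ev}\alpha=P_q(\bar\ell)$.

The degree of a rational function will mean the larger of the total degrees of its reduced numerator and denominator.

**Lemma 4.** *Let $\alpha\in Z$ and let $q$ be good.*

(a) *If $P_q(\bar\ell)=0$, then $P_q=0$.*

(b) *If $q$ involves $\theta_n$, then $P_q(\bar\ell)\in K_{n-1}$ and $\deg P_q\le\deg P_q(\bar\ell)$.*

*Proof.* The Poincaré residue of $\delta\alpha=0$ along $q$ gives $\sum_a\partial_aP_q\otimes\bar\tau_a=0$. So the gradient of $P_q$ takes values in
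$$N=\{m\in\mathbb C^n:m\cdot\bar\tau=0\}.$$
If $m_1,\dots,m_e$ is a basis of $N$, it follows that $P_q=P(m_1\cdot\lambda,\dots,m_e\cdot\lambda)$ for a polynomial $P$.

The differentials $d(m_i\cdot\bar\ell)=m_i\cdot\bar\omega$ are linearly independent over $\kappa(q)$. So the $m_i\cdot\bar\ell$ are algebraically independent over $\mathbb C$. This proves (a).

In case (b), $\kappa(q)$ is a finite extension of $K_{n-1}$. So $\bar\tau_1,\dots,\bar\tau_{n-1}$ are $\mathbb C$-linearly independent, and $e\le1$. If $e=0$, then $P_q$ is constant. This always happens when $\theta_n$ is a logarithm, since then $\tau_n\in\Omega_{K_{n-1}}$ too.

If $e=1$, then $\theta_n$ is an exponential and all $\ell_a$ lie in $K_{n-1}$. So $z=m_1\cdot\ell$ is a nonconstant element of $K_{n-1}$, and $\deg P(z)=\deg P\cdot\deg z\ge\deg P$. ∎

### 7.3 The degree bound

Let $W\subset K$ be a finite-dimensional $\mathbb C$-space, given by generators. Put
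$$Z(W)=\{\alpha\in Z:\operatorname{ev}\alpha\in W+DK\}\supset\delta R.$$
Let $V(W)$ be spanned by the $d\log q$ for which $q$ is bad or divides the denominator of a generator of $W$. By Lemma 4(a),
$$Z(W)\subset R\otimes V(W).\tag{4}$$

Let $\alpha_{>d}$ denote the sum of the homogeneous components of $\alpha$ of degree greater than $d$. The space
$$W[d]=W+\operatorname{ev}\bigl(R_{\le d}\otimes V(W)\bigr)$$
is finite-dimensional and computable. By (4),
$$\alpha\in Z(W)\ \Longrightarrow\ \alpha_{>d}\in Z(W[d]).\tag{5}$$

**Proposition 5.** *From $W$ one can compute $d$ such that $\alpha_{>d}\in\delta R$ for every $\alpha\in Z(W)$.*

*Proof.* We use induction on $n$. For $n=0$ take $d=0$. For $n\ge1$ put $F=K_{n-1}$ and $\theta=\theta_n$. Let $R',V',Z',\delta'$ be the objects attached to $F$. Since $\delta R$ is graded, we may freely change $\alpha$ by elements of $\delta R$.

Let $q$ be a good polynomial that involves $\theta$ and occurs in $V(W)$. By Lemma 4(b), $P_q(\bar\ell)$ lies in $\operatorname{Tr}_{\kappa(q)/F}(\operatorname{res}_qW)$. This is a computable finite-dimensional space of rational functions, so we can bound the degrees of its elements.

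We thus compute $d_0$ with $\deg P_q\le d_0$ for all such $q$ and all $\alpha\in Z(W)$. Using (5), replace $\alpha$ by $\alpha_{>d_0}$ and $W$ by $W[d_0]$, and take the final bound to be at least $d_0$. It remains to treat those $\alpha$ in which no good $q$ involving $\theta$ occurs.

**Exponential case.** The only bad polynomial involving $\theta$ is $\theta$ itself. So $\alpha\in R\,\tau_n+R\otimes V'$. Subtracting $\delta Q$, where $\partial_nQ$ is the coefficient of $\tau_n$, we may assume $\alpha\in R\otimes V'$. The terms of $\delta\alpha=0$ containing $d\theta$ then give $\partial_n\alpha=0$. Hence $\alpha\in Z'$.

Let $\pi:K\to F$ take the constant term of the Laurent expansion at $\theta=0$. It commutes with $D$, so $\operatorname{ev}\alpha\in\pi W+DF$. The induction hypothesis for $\pi W$ gives the bound.

**Logarithmic case.** Here $\alpha\in R\otimes V'$ and $\tau_n\in V'$. Write
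$$\alpha=\sum_{k=0}^m\lambda_n^k\alpha_k,\qquad\alpha_k\in R'\otimes V'.$$
Then $\alpha_m\in Z'$ and $\operatorname{ev}\alpha=\sum\theta^k\operatorname{ev}\alpha_k$. Taking the polynomial part in $\theta$ commutes with $D$. So we may assume that $W\subset F[\theta]$, with all degrees at most some $e\ge0$, and that
$$\operatorname{ev}\alpha=\varphi+Dv,\qquad\varphi\in W,\quad v\in F[\theta].\tag{6}$$

*We first bound $m$.* If $m>e$, then (6) and (F4) give $\operatorname{ev}\alpha_m=(m+1)cD\theta+Da$ with $c\in\mathbb C$ and $a\in F$. Lemma 3 over $F$ gives $\alpha_m=(m+1)c\,\tau_n+\delta'Q$ with $Q\in R'$. Subtracting $\delta(c\lambda_n^{m+1}+\lambda_n^mQ)$ lowers the degree in $\lambda_n$. So we may assume $m\le e$.

It now suffices to prove the following claim.

> For every $m\ge-1$ and every $W$, one can compute a bound valid for all $\alpha\in Z(W)\cap(R\otimes V')$ of degree at most $m$ in $\lambda_n$.

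We use induction on $m$. The case $m=-1$ is trivial. For $m\ge0$, arrange (6) as before.

If $e>m$, replace $W$ by the space of those elements
$$\varphi+D(c\theta^{e+1}+a\theta^e),\qquad\varphi\in W,\ c\in\mathbb C,\ a\in F,$$
that have degree less than $e$. By (F5) over $F$, this space is finite-dimensional and computable. By (F4), a relation (6) still holds with the new $W$. Repeating this, we may assume $e\le m$.

Let $W_m\subset F$ be the space of coefficients of $\theta^m$ of elements of $W$. By (6) and (F4),
$$\operatorname{ev}\alpha_m\in W_m+\mathbb C\,D\theta+DF .$$
The induction on $n$ gives a computable $d_1$ such that $(\alpha_m)_{>d_1}=\delta'Q$ for some $Q\in R'$. By (5), the element
$$\alpha_{>d_1+m}-\delta(\lambda_n^mQ)$$
lies in $Z(W[d_1+m])\cap(R\otimes V')$. Its degree in $\lambda_n$ is less than $m$, so the induction on $m$ gives a bound $d_2$ for it. Take $d=\max(d_1+m,d_2)$. ∎

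### 7.4 Proof of Theorem E

Put $W=\mathbb Cf$ and proceed as follows.

1. Compute $V(W)$ by factoring, and compute $d$ by Proposition 5.
2. For $k=0,\dots,d$, compute $Z_k=Z\cap(R_{\le k}\otimes V(W))$ by linear algebra.
3. Use (F5) to test whether $f\in DK+\operatorname{ev}Z_k$.

Suppose $f\in DK+\operatorname{ev}\alpha$ with $\alpha\in Z$. By (4) and Proposition 5, we may discard $\alpha_{>d}$, and what remains lies in $Z_d$. So if every test fails, no weight suffices. Otherwise the least successful $k$ gives the least weight $w=k+1$, and (F5) supplies $v$ and $\alpha$.

All computations take place over the algebraic closure of the input coefficient field. The factorizations and the bases of solution spaces remain valid when the constants are extended to $\mathbb C$. ∎

**Examples.** For $f=(\log x)^w/(1-x)$, the residue at $q=x-1$ is $-\bar\ell^{\,w}$, with $\bar\ell$ transcendental. So the least weight is $w+1$. Hence $\mathrm{Li}_{w+1}$ cannot be obtained from elementary functions and multiple polylogarithms of weight at most $w$ by any compositions and inversions.

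For $f=x(1+e^x)/(x+e^x)$ and $q=x+\theta$, we have $\bar\tau=dx/x\ne0$. This forces $P_q$ to be constant, whereas $\operatorname{res}_qf=x$. So $f$ is not integrable in multiple polylogarithms of any weight.

## 8. What is not claimed

Theorem E does not cover integrands that require algebraic extensions in the tower, or that themselves contain polylogarithms. In weight at least 4, it decides integrability by multiple polylogarithms, not by the classical $\mathrm{Li}_m$ alone. The criterion of Theorem B is exact, but we have not shown that it is decidable.
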